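\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\re}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fh}{\mathfrak{h}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\Part}[1]{\par\smallskip\noindent\textbf{Part #1:}\ }

\title{Integrable Systems and Level Crossings\\ for Deformed Schr\"odinger Operators}
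\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct the hierarchy of spectral problems that interpolates between the operator $2\Lambda^N\cosh p+V(y)$, with $V$ a polynomial of degree $N$, and the closed $N$-particle Toda chain. We derive the quantization conditions of its $K$-th member. When $N-K$ is odd, we prove that their solutions are exactly the joint spectrum of a $K$-particle quantum integrable system, whose separated eigenfunctions are complete. This classifies the points where tunneling is suppressed. For even $N$, the $m$-fold eigenvalues are the solutions of the problem $K=2m-1$. They occur in codimension $2m-2$, and any $m\le N/2$ consecutive levels of any potential can be merged by adding a polynomial of degree at most $2m-2$. It follows that, for even $N\ge4$, all energy levels are branches of a single analytic function. The results hold at every value of the coupling.
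\end{abstract}

\tableofcontents

\section{Introduction}

This work concerns the boundary value problems of the quantum Seiberg--Witten curve of pure $\mathrm{SU}(N)$ gauge theory, and the degeneracies of their spectra.

An ordinary Schr\"odinger operator on the line with a confining potential has simple spectrum. This is no longer true for its deformation
\begin{equation}
\sH_V=2\Lambda^N\cosh p+V(y),\qquad [y,p]=\ri\hbar,
\end{equation}
where $V$ is a real polynomial of degree $N$. Grassi and Mari\~no \cite{GM} observed that, at special values of the parameters, a quartic double well has degenerate levels and a cubic potential has real resonances. With $t=V-E$, the eigenvalue equation is
\begin{equation}\label{B}
\Lambda^N\big(\psi(y+\ri\hbar)+\psi(y-\ri\hbar)\big)+t(y)\psi(y)=0,
\end{equation}
and its Fourier transform is the differential equation of order $N$
\begin{equation}\label{ODE}
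\big(t(-\ri\hbar\partial_x)+\Lambda^N(\re^x+\re^{-x})\big)\phi(x)=0.
\end{equation}

Two boundary value problems for these equations are understood. Square integrability leads to one quantization condition. It was conjectured in \cite{GM}, studied further in \cite{FGP}, and proved in terms of monodromy data by Baerman, Grassi and Ravazzini \cite{BGR}. Maximal decay leads to $N-1$ conditions, whose solutions are the spectrum of the closed Toda chain \cite{Gutz,Skl,PG,KL,An,BRT}. In \cite{BGR} it was proposed that these are the two ends of a family of problems labeled by $1\le K\le N-1$. The same paper asks for a classification of the points where tunneling is suppressed.

Our goal is to answer both questions, and the second turns out to reduce to the first. The main result is Theorem~\ref{T2}. For $N-K$ odd it identifies the $K$-th problem with the complete spectral problem of $K$ commuting self-adjoint operators. One of them is a higher Hamiltonian of the open $K$-particle Toda chain, placed between two exponential walls. From this we deduce the classification of the degeneracies of $\sH_V$ in Theorem~\ref{T3}, and an analogue of the Bender--Wu phenomenon in Corollary~\ref{C1}.

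The paper is organized as follows. Section~\ref{s:main} states the results, and Section~\ref{s:rel} compares them with earlier work. In Section~\ref{s:bases} we describe the solutions of \eqref{B} and derive the quantization conditions. The main theorem is proved in Section~\ref{s:proof}, the classification in Section~\ref{s:deg}, and the corollary in Section~\ref{s:cor}. Section~\ref{s:out} lists what remains open. Two appendices recall Whittaker functions and Gutzwiller's solutions.

\section{Main Results}\label{s:main}

After a rescaling we may take $\hbar=1$. Throughout, $N\ge2$, the coupling $g=\Lambda^N>0$ is arbitrary, and $w=\re^{-2\pi y}$. Let $\cP\simeq\BC^{N-1}$ be the set of polynomials
\[
t(y)=y^N+\sum_{k=2}^N(-1)^ku_ky^{N-k},
\]
and let $\cP_\BR$ be the subset of real ones.

We call a solution of \eqref{B} \emph{tempered} if it is entire and bounded by $C\re^{C|\Re y|}$ on each horizontal strip, with $C$ depending on the strip. For $K\ge1$, let $U_K(t)$ be the space of tempered solutions such that
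\begin{equation}\label{UK}
\int_\BR|\psi(y+\ri\eta)|^2\big(1+\re^{-2\pi(K-1)y}\big)\,\dd y<\infty\qquad\text{for all }\eta\ge0 .
\end{equation}
Thus $U_1\supset U_2\supset\cdots$. The $K$-th problem asks for which $t$ one has $U_K(t)\neq0$.

The monodromy data of \eqref{ODE} consist of a polynomial $P(w)=\prod_{j=1}^N(w-\Sigma_j)$ and a unit $\zeta$ of the ring $\BC[w]/(P)$; see Section~\ref{s:bases}. When the $\Sigma_j$ are distinct, $\Sigma_j=\re^{2\pi\ri\sigma_j}$ and $\zeta_j=\zeta(\Sigma_j)=\re^{2\pi\ri\eta_j}$ are the quantities used in \cite{BGR}. The connection matrix $\mathcal E$ is the matrix of multiplication by $\zeta$ in the basis $1,w,\dots,w^{N-1}$.

\begin{theorem}\label{T1}
Let $t\in\cP$, $1\le K\le N-1$ and $a=\lfloor (N-K)/2\rfloor$.
\Part{I} The space $U_K(t)$ is isomorphic to the kernel of the bottom-left $(a+K)\times(a+1)$ block of $\mathcal E$. If the $\Sigma_j$ are distinct, $U_K(t)\ne0$ if and only if
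\begin{equation}\label{QC}
\sum_{\substack{S\subset\{1,\dots,N\}\\ |S|=a+1}}s_\lambda(\Sigma_S)\prod_{i\in S}\zeta_i\prod_{i\in S,\ j\notin S}\frac1{\Sigma_i-\Sigma_j}=0
\end{equation}
for all Schur polynomials $s_\lambda$ with $\lambda_1\le K-1$.
\Part{II} One has $\dim U_K(t)\ge m$ if and only if $U_{K+2m-2}(t)\ne0$. Moreover $U_{K'}(t)=0$ for $K'\ge N$.
\Part{III} Assume that $N-K$ is odd. The map $\psi\mapsto\int_\BR\re^{\ri xy}\psi(y)\dd y$ identifies $U_K(t)$ with the space of solutions of \eqref{ODE} that decay faster than any exponential, at both ends, in every closed substrip of $-\pi<\Im x<K\pi$.
\end{theorem}

For $K=1$, \eqref{QC} is the condition of \cite{GM,BGR}. For $K=N-1$, the condition says that all the $\zeta_j$ are equal. We call the solutions of this last problem \emph{Toda points}.

We now introduce the integrable systems. On $\BR^K$ let $p_j=-\ri\partial_{x_j}$ and
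\[
\mathsf A_0=1,\qquad \mathsf A_1=\lambda-p_1,\qquad \mathsf A_k=(\lambda-p_k)\mathsf A_{k-1}-\re^{x_{k-1}-x_k}\mathsf A_{k-2}.
\]
The coefficients of $\mathsf A_K(\lambda)$ are the commuting Hamiltonians of the open Toda chain. Writing formally $\mathsf A_K(\lambda)=\prod_j(\lambda-\hat y_j)$, we attach a differential operator $\hat f$ to each symmetric polynomial $f(y_1,\dots,y_K)$. For $V\in\cP$ define
\begin{equation}\label{HK}
\boxed{\ \sH_{K,V}=\hat h_V+g\big(\re^{-x_1}+\re^{x_K}\big),\qquad h_V=\sum_{j=1}^K\frac{V(y_j)}{\prod_{l\ne j}(y_j-y_l)}\ }
\end{equation}
This operator has order $N-K+1$. For $K=1$ it is the Fourier transform of $\sH_V$. For $K=N-1$ it is, up to a constant, the closed Toda Hamiltonian at zero total momentum.

Let $\cS$ be the space of smooth functions on $\BR^K$ all of whose derivatives decay faster than any exponential. The Whittaker transform $\cW$ of Appendix~\ref{a:W} is a unitary map from $L^2(\BR^K)$ onto the space $L^2_{\rm sym}(\mu)$ of symmetric functions, where
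\begin{equation}\label{mu}
\dd\mu=C_K\prod_{j<l}(y_j-y_l)(w_l-w_j)\,\dd^Ky,\qquad w_j=\re^{-2\pi y_j},\quad C_K>0 .
\end{equation}
We write $\Sym^KU$ for the span of the products $\psi(y_1)\cdots\psi(y_K)$ with $\psi\in U$.

\begin{theorem}\label{T2}
Let $V\in\cP_\BR$ and $1\le K\le N-1$. Let $r=\sum_{k<K}r_ky^k$ denote a complex polynomial of degree less than $K$.
\Part{I} Assume that $N-K$ is odd. There are commuting differential operators $\sR_0,\dots,\sR_{K-1}$, with $\sR_{K-1}=\sH_{K,V}$, which are essentially self-adjoint on $\cS$ and have an orthonormal basis of joint eigenfunctions in $\cS$. The operator $\sH_{K,V}$ has compact resolvent. For every $r$, the transform $\cW$ maps the joint eigenspace $\{\sR_k\Psi=r_k\Psi\}$ onto $\Sym^KU_K(V-r)$.

In particular, the polynomials $r$ with $U_K(V-r)\neq0$ are real, they form an infinite discrete set, and
\begin{equation}
\boxed{\ L^2_{\rm sym}(\mu)=\bigoplus_r\ \Sym^KU_K(V-r)\ }
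\end{equation}
\Part{II} Assume that $N-K$ is even. If $U_K(V-r)\ne0$, then $\Im r_{K-1}\ge0$. Equality holds if and only if $r$ is real, and in that case $U_K(V-r)=U_{K+1}(V-r)$.
\end{theorem}

For odd $N$, this describes the suppression of tunneling. A resonance $E$ of $V$, that is a solution of the problem $K=1$, is real if and only if $U_2(V-E)\neq0$. The real resonances of the potentials $V-r_1y$ are therefore the joint spectrum of a two-particle system. There are infinitely many of them for every $V$, and for $N=3$ they are exactly the Toda points.

For even $N$ we have the following classification. Let $E_0(V)\le E_1(V)\le\cdots$ be the eigenvalues of $\sH_V$, repeated according to multiplicity.

\begin{theorem}\label{T3}
Let $N$ be even and $1\le m\le N/2$.
\Part{I} An eigenvalue $E$ of $\sH_V$ has multiplicity at least $m$ if and only if $U_{2m-1}(V-E)\neq0$. No multiplicity exceeds $N/2$. The set
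\[
\cX_m=\{t\in\cP_\BR:\dim\ker\sH_t=m\}
\]
is a real-analytic submanifold of codimension $2m-1$, with local coordinates $u_2,\dots,u_{N-2m+1}$.
\Part{II} For every $V\in\cP_\BR$ and every $n\ge0$ there is a real polynomial $r$ of degree at most $2m-2$ such that
\[
E_n(V-r)=E_{n+1}(V-r)=\dots=E_{n+m-1}(V-r).
\]
\Part{III} The set $\cX_{N/2}$ of Toda points is in bijection with $\BZ_{\ge0}^{N-1}$. The label $\ell_j$ is the number of zeros of $\psi\in U_{N-1}(t)$ between the $j$-th and $(j+1)$-th roots of $t$. At the point $t$ with labels $\ell$, the levels that vanish are
\begin{equation}\label{index}
E_n(t)=\dots=E_{n+N/2-1}(t)=0,\qquad n=\ell_1+\ell_3+\dots+\ell_{N-1}.
\end{equation}
\end{theorem}

Potentials with an $m$-fold level thus have codimension $2m-2$. For $m\ge3$ this is smaller than the von Neumann--Wigner codimension $m(m+1)/2-1$ of real symmetric operators.

\begin{corollary}\label{C1}
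Let $N\ge4$ be even. The analytic hypersurface $\{t\in\cP:U_1(t)\ne0\}$ is irreducible. In particular, every level $E_n$ is obtained from $E_0$ by analytic continuation in the coefficients of the potential.
\end{corollary}

\section{Relation to Earlier Work}\label{s:rel}

The cases $K=1$ and $K=N-1$ of Theorems~\ref{T1} and~\ref{T2}, Part I, are essentially known. For $K=1$ the quantization condition is the main theorem of \cite{BGR}, and discreteness of the spectrum for even $N$ is due to \cite{LST}. For $K=N-1$ the conditions go back to \cite{Gutz,PG} and were recast in \cite{KT,BRT}. Separation of variables in that case is due to \cite{Skl,KL}, and its completeness to \cite{An,Koz}.

The operators $\sR_k$ are obtained by the general algebraic recipe of \cite{ER,BT}, applied with fewer separated variables than the genus $N-1$ of the curve. What has to be proved is that this gives a self-adjoint system, and that its spectrum is exactly the $K$-th problem.

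Degeneracy at Toda points was found in \cite{GM}. It was related to enhanced decay in \cite{FGP} and studied by WKB methods in \cite{GuM}. For $N=4$, \cite{GM} reported that $E_{2k}=E_{2k+1}$ at the points with quantum numbers $(k,n,k)$, and \eqref{index} proves this pattern. By our results the Toda points account for all suppression of tunneling when $N=3,4$. For $N\ge5$ there are also continuous families. Integer labels for Toda states are familiar from semiclassical analysis. We include a proof of the labeling, modeled on the Heine--Stieltjes theory \cite{Sz}, because we need it at every coupling.

Corollary~\ref{C1} is the analogue of the phenomenon discovered by Bender and Wu for the quartic oscillator \cite{BW} and proved there by Eremenko and Gabrielov \cite{EG}. Our proof is different: it joins consecutive sheets through real conical intersections, which ordinary Schr\"odinger operators on the line do not have.

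\section{Bases of Solutions and Connection Matrix}\label{s:bases}

We write $y=\xi+\ri\eta$, $f^\#(y)=\overline{f(\bar y)}$, and
\[
[\psi,\chi](y)=\psi(y)\chi(y+\ri)-\chi(y)\psi(y+\ri).
\]
If $\psi$ and $\chi$ solve \eqref{B} with the same $t$, this Wronskian is $\ri$-periodic.

\subsection{Tempered Solutions}

Appendix~\ref{a:G} recalls two entire solutions $\psi_\pm$ of \eqref{B}, holomorphic in $t$ and $g$. For every $A>0$, as $|y|\to\infty$ in the half-plane $\pm\eta\ge-A$,
\begin{equation}\label{asy}
\psi_\pm=e_\pm\big(1+O(1/y)\big),\qquad e_\pm(y)=\frac{\re^{-\pi(N/2+1)y}\,g^{\mp\ri y}}{\Gamma(1\mp\ri y)^N}.
\end{equation}
By Stirling's formula, on horizontal strips,
\begin{equation}\label{stir}
|e_\pm(y)|\asymp|\xi|^{-N/2\mp N\eta}\times\begin{cases}\re^{-\pi\xi},&\xi\to+\infty,\\ \re^{(N+1)\pi|\xi|},&\xi\to-\infty.\end{cases}
\end{equation}
On the real axis $e_-=\bar e_+$, and the derivative of $\arg e_+$ tends to infinity at both ends.

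The dominant term of $[\psi_+,\psi_-]$ as $\xi\to\pm\infty$ is $e_+(y)e_-(y+\ri)=c_0\,w(w-1)^N$, where $c_0=(-1)^{N+1}g^{-1}(2\pi)^{-N}$. Since the Wronskian is entire and periodic,
\begin{equation}\label{wr}
[\psi_+,\psi_-]=c_0\,w\,P(w),
\end{equation}
with $P$ monic of degree $N$ and $P(0)=(-1)^N$. This defines $P$. For real $t$ we have $\psi_\pm^\#=\psi_\mp$, so $P$ is real.

The vectors $v_\pm(y)=(\psi_\pm(y),\psi_\pm(y+\ri))$ never vanish. Otherwise $\psi_\pm$ would vanish on $y+\ri\BZ$, contradicting \eqref{asy}. Hence, at a zero $y_0$ of order $k$ of \eqref{wr}, there is a unique unit $\zeta$ modulo $(y-y_0)^k$ with $v_+\equiv\zeta v_-$. Both vectors are transported from $y$ to $y+\ri$ by the same holomorphic unimodular matrix, so $\zeta$ depends only on $w$. This defines the unit $\zeta\in\BC[w]/(P)$. Near each root of $P$ it is represented by a ratio of components of $v_+$ and $v_-$. By Hermite's interpolation formula, $\mathcal E$ is therefore holomorphic in $t$ and $g$.

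\begin{lemma}\label{L1}
The tempered solutions of \eqref{B} are exactly the functions
\begin{equation}\label{ab}
\psi=\frac{\alpha(w)\psi_+-\beta(w)\psi_-}{P(w)},\qquad \alpha,\beta\in\BC[w^{\pm1}],\qquad\beta\equiv\zeta\alpha \pmod P .
\end{equation}
The pair $(\alpha,\beta)$ is determined by $\psi$.
\end{lemma}

\begin{proof}
If $\psi$ is tempered, then $[\psi,\psi_\pm]$ is entire, periodic and exponentially bounded. It is thus a Laurent polynomial in $w$. The identity $[\psi_+,\psi_-]\psi=[\psi,\psi_-]\psi_+-[\psi,\psi_+]\psi_-$ gives the representation, and Wronskians with $\psi_\pm$ recover $\alpha$ and $\beta$. By the definition of $\zeta$, the quotient in \eqref{ab} is entire precisely when the congruence holds. It is then tempered by \eqref{asy}.
\end{proof}

\subsection{The Quantization Conditions}

We now prove Theorem~\ref{T1}. Let $\psi\neq0$ be as in \eqref{ab}. Let $j$ and $k$ be the lowest and highest powers of $w$ occurring in $\alpha$ or $\beta$. On horizontal strips,
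\begin{equation}\label{ends}
\psi\simeq(-1)^Nw^{j}(\alpha_je_+-\beta_je_-)\quad(\xi\to+\infty),\qquad \psi\simeq w^{k-N}(\alpha_ke_+-\beta_ke_-)\quad(\xi\to-\infty).
\end{equation}
In each formula the error is negligible compared with the sum of the moduli of the two terms. On the real axis the two terms cannot cancel on average, because their relative phase rotates.

By \eqref{stir}, the integral \eqref{UK} at $\eta=0$ therefore converges if and only if $j\ge0$ and $N-1-2k\ge K-1$. This says that $\alpha$ and $\beta$ are polynomials of degree at most $a$. If $N-K$ is odd, we then have on every horizontal strip
\begin{equation}\label{decay}
|\psi(y)|\le C(1+|\xi|)^C\times\begin{cases}\re^{-\pi\xi},&\xi\ge0,\\ \re^{-K\pi|\xi|},&\xi\le0,\end{cases}
\end{equation}
so the conditions with $\eta>0$ hold automatically. If $N-K$ is even, the terms of degree $a$ contribute $|\alpha_a|^2|\xi|^{-N-2N\eta}$ and $|\beta_a|^2|\xi|^{-N+2N\eta}$ to the integrand. The conditions with $\eta>0$ are then equivalent to $\beta_a=0$. In both cases, for every $K\geq 1$,
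\begin{equation}\label{pade}
U_K(t)\simeq\big\{(\alpha,\beta)\in\BC[w]^2:\ \deg\alpha\le a,\ \ \deg\beta\le b,\ \ \beta\equiv\zeta\alpha\big\},\qquad b=N-1-K-a .
\end{equation}

\paragraph{Part I.} The first statement is a rewriting of \eqref{pade}. Suppose that the $\Sigma_j$ are distinct, and put $m_k=\sum_j\zeta_j\Sigma_j^k/P'(\Sigma_j)$. By Lagrange interpolation, the remainder of $\zeta\alpha$ modulo $P$ has degree at most $b$ if and only if
\[
\sum_{l=0}^am_{k+l}\,\alpha_l=0,\qquad 0\le k<a+K .
\]
By the Cauchy--Binet formula, the maximal minors of this Hankel matrix are, up to sign, the sums \eqref{QC}.

\paragraph{Part II.} If $K\ge N$, then $\beta=0$ and $\deg\alpha\le0$, so $\alpha=0$. Let $K<N$. For two pairs in \eqref{pade}, the polynomial $\alpha\beta'-\alpha'\beta$ is divisible by $P$ and has degree less than $N$, so it vanishes. All the pairs are thus polynomial multiples of one coprime pair. The multipliers for which the congruence holds form an ideal of $\BC[w]$. Hence, if $U_K(t)\neq0$, there is a solution $\psi_0$ such that
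\begin{equation}\label{basis}
U_K(t)=\operatorname{span}\{\psi_0,\,w\psi_0,\dots,w^{m-1}\psi_0\}.
\end{equation}
Here $m-1$ is the largest amount by which $a$ and $b$ can both be lowered while keeping $\psi_0$ in \eqref{pade}. Lowering both by one replaces $K$ by $K+2$, and the claim follows.

\paragraph{Part III.} By \eqref{decay}, the Fourier integral converges for $-\pi<\Im x<K\pi$. Shifting the contour shows that it solves \eqref{ODE} and decays faster than any exponential. Conversely, let $\phi$ be a solution with this decay. Its inverse transform is entire and solves \eqref{B}. Shifting the contour bounds it by $C\re^{c\xi}$ on horizontal strips, for every $c\in(-\pi,K\pi)$. This implies \eqref{UK}. \qed

\subsection{A Green Formula}

For a function $f$ on $\BR$, let $M_k[f]$ be the matrix with entries $\int w^jy^lf\,\dd y$, where $0\le j,l<k$. By Andr\'eief's identity,
\begin{equation}\label{andr}
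\det M_k[f]=\frac{(-1)^{k(k-1)/2}}{k!}\int_{\BR^k}\prod_{j<l}(y_j-y_l)(w_l-w_j)\prod_jf(y_j)\,\dd^ky .
\end{equation}
For $0\ne\psi\in U_K(t)$ and $k\le K$, the integrals defining $M_k[|\psi|^2]$ converge by \eqref{ends}. This matrix is therefore invertible, and its determinant has sign $(-1)^{k(k-1)/2}$.

\begin{lemma}\label{L2}
Let $\psi\in U_K(t)$ and $0\le j<K$.
\begin{enumerate}
\item[(i)] If $N-K$ is odd and $\chi\in U_K(\tilde t)$, then $\int_\BR(t-\tilde t)\,w^j\psi\chi\,\dd y=0$.
\item[(ii)] If $N-K$ is even and $t=V-r$, with $V$ real and $\deg r<K$, then
\[
\int_\BR \Im r(y)\,w^j|\psi|^2\,\dd y=\tfrac12(-1)^{K-1}(2\pi)^{-N}|\alpha_a|^2\,\delta_{j,K-1}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Put $B=w^j[\psi,\chi]$. The two difference equations give $g\big(B(y)-B(y-\ri)\big)=(t-\tilde t)w^j\psi\chi$. By Cauchy's theorem, the integral of this over $\BR$ is $\ri g\big(B(+\infty)-B(-\infty)\big)$, provided the limits exist uniformly in $-1\le\eta\le0$. In case (i) both limits vanish by \eqref{decay}. In case (ii) take $\chi=\psi^\#$ and $\tilde t=t^\#$. Then $B(+\infty)=0$. Since $\beta_a=0$ and $2a=N-K$, \eqref{ends} gives $B(-\infty)=c_0|\alpha_a|^2\delta_{j,K-1}$.
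\end{proof}

\section{Proof of Main Theorem}\label{s:proof}

The proof of Part I of Theorem~\ref{T2} has three steps:
\begin{itemize}
\item construct the operators $\sR_k$, and show that they commute and are symmetric on $\cS$;
\item show that $\sH_{K,V}$ has compact resolvent and that its eigenfunctions lie in $\cS$;
\item identify the joint eigenspaces with the spaces $\Sym^KU_K$.
\end{itemize}
Except in Section~\ref{ss:res}, we assume that $N-K$ is odd.

\subsection{The Commuting Operators}

Let $T_j^\pm$ be the shift $y_j\to y_j\pm\ri$, and put
\[
c_j=\prod_{l\ne j}\frac1{y_j-y_l},\qquad X_n^\pm=\sum_jc_j\,y_j^n\,T_j^\pm,\qquad \sL_j=V(y_j)+g(T_j^++T_j^-).
\]
By Appendix~\ref{a:W}, $\cW$ turns $\hat f$ into multiplication by $f$. It turns $\re^{x_K}$ into $X_0^+$ and $\re^{-x_1}$ into $X_0^-$. We define the difference operators $\sR_k$ by
\begin{equation}\label{Rk}
\sum_{k<K}\lambda^k\sR_k=\sum_jc_j\prod_{l\ne j}(\lambda-y_l)\,\sL_j,\qquad\text{that is,}\qquad\sum_{k<K}y_j^k\,\sR_k=\sL_j\quad\text{for all }j .
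\end{equation}
The top coefficient is $\sR_{K-1}=h_V+g(X_0^++X_0^-)$, which is the transform of \eqref{HK}.

\paragraph{They come from differential operators.} The terms of \eqref{Rk} involving $V$ add up to the remainder of $V(\lambda)$ modulo $\prod_j(\lambda-y_j)$. Its coefficients are symmetric polynomials. Next, $\prod_{l\ne j}(\lambda-y_l)$ is a polynomial in $\lambda$ and $y_j$ with symmetric polynomials as coefficients. Finally,
\[
\Big[X_n^\pm,\sum_jy_j^2\Big]=\pm2\ri X_{n+1}^\pm-X_n^\pm .
\]
So each $\sR_k$ lies in the algebra generated by $X_0^\pm$ and the symmetric polynomials. It is thus the transform of a differential operator, also denoted $\sR_k$, whose coefficients are finite sums of exponentials. This operator preserves $\cS$ and depends affinely on $(V,g)$.

\paragraph{They commute.} We recall the argument of \cite{ER,BT}. For $j\ne j'$, the operator $\sL_j$ commutes with $y_{j'}$, so \eqref{Rk} gives $\sL_j\sL_{j'}=\sum_{k,l}y_j^ky_{j'}^l\sR_k\sR_l$. Since $[\sL_j,\sL_{j'}]=0$,
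\[
\sum_{k,l}y_j^k\,y_{j'}^l\,[\sR_k,\sR_l]=0 .
\]
This also holds for $j=j'$, by antisymmetry. Inverting the Vandermonde matrix twice gives $[\sR_k,\sR_l]=0$.

\paragraph{They are symmetric.} Let $\ddagger$ be the antilinear anti-automorphism of the algebra of difference operators with rational coefficients that fixes every $y_j$ and $T_j^\pm$. Put $B^\dagger=\Delta^{-1}B^\ddagger\Delta$, where $\Delta=\prod_{j<l}(y_j-y_l)$. The product $c_j\Delta$ does not depend on $y_j$. Hence $\dagger$ fixes $c_jfT_j^\pm$ for every real polynomial $f$ that does not depend on $y_j$. It therefore fixes $X_0^\pm$ and, for real $V$, every $\sR_k$. It also fixes the real symmetric polynomials.

On the generators $X_0^\pm$ and the symmetric polynomials, $\dagger$ thus agrees with the formal adjoint of differential operators. The two then agree on the algebra which these generate. So $\sR_k$ is symmetric on $\cS$.

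\subsection{Discreteness and Regularity}

Write $N-K+1=2d$, so that $d\ge1$. Let $\fh(f,f')=\langle f,\sH_{K,V}f'\rangle$ and $\fh[f]=\fh(f,f)$. In this subsection $V$ may be complex.

\begin{lemma}\label{L3}
The form $\fh$ on $\cS$ is sectorial and closable. The domain $\cQ$ of its closure does not depend on $V$ or $g$. The associated operator has compact resolvent, and all its eigenfunctions lie in $\cS$.
\end{lemma}

\begin{proof}
We combine estimates in the style of Nelson \cite{Nel} and Agmon \cite{Ag}.

\emph{Step 1: coercivity.} Put $q_j=\re^{(x_j-x_{j+1})/2}$. A \emph{word} $\omega$ is a product of the operators $p_j$ and $q_l$, and $|\omega|$ is its length. Since $[p_j,q_l]$ is a multiple of $q_l$, reordering a word changes it only by shorter words. If $f$ is a symmetric polynomial of degree $k$, then $\hat f$ is a combination of words of length at most $k$. The operator attached to $\sum_jy_j^2$ is $\mathsf D=\sum_jp_j^2+2\sum_jq_j^2$. Let $\|f\|_k^2=\sum_{|\omega|\le k}\|\omega f\|^2$. We claim that, on $\cS$,
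\begin{equation}\label{nel}
\|f\|_k^2\asymp\langle f,(1+\mathsf D)^kf\rangle=\int(1+|y|^2)^k\,|\cW f|^2\,\dd\mu .
\end{equation}
The right side is at most $C\|f\|_k^2$, as one sees by splitting each word into two halves. Conversely, $\mathsf D^k$ equals $\sum_{|\omega|=k}c_\omega\,\omega^*\omega$, with $c_\omega\ge1$, plus words of length at most $2k-1$. Hence
\[
\|f\|_k^2\le\langle f,\mathsf D^kf\rangle+C\|f\|_k\|f\|_{k-1},
\]
and \eqref{nel} follows by induction. It also gives $\|f\|_{d-1}\le\epsilon\|f\|_d+C_\epsilon\|f\|$ for every $\epsilon>0$.

The leading part of $h_V$ is the complete homogeneous symmetric polynomial $h_{2d}$. This polynomial is positive definite \cite{Hun}, because
\[
(2d)!\,h_{2d}(y)=\int_{\BR_+^K}\Big(\sum_jy_js_j\Big)^{2d}\re^{-\sum_js_j}\,\dd^Ks .
\]
This is where the parity of $N-K$ enters. By \eqref{nel}, $\fh$ is sectorial and
\[
\Re\fh[f]+C\|f\|^2\asymp\|f\|_\cQ^2:=\|f\|_d^2+\int(\re^{-x_1}+\re^{x_K})|f|^2\,\dd^Kx .
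\]
So $\fh$ is closable, and $\cQ$ is the completion of $\cS$, or of $C_c^\infty$, in this norm.

The linear forms $-x_1,\ x_1-x_2,\dots,x_{K-1}-x_K,\ x_K$ span the dual space and have sum zero. Their maximum is therefore at least $c|x|$ for some $c>0$. Hence
\begin{equation}\label{conf}
\|f\|_{H^1}^2+\int\re^{c|x|}|f|^2\,\dd^Kx\le C\|f\|_\cQ^2 .
\end{equation}
Thus $\cQ$ embeds compactly in $L^2$, and the resolvent is compact.

\emph{Step 2: decay.} Let $\Psi$ be an eigenfunction with eigenvalue $E$. Fix $A>0$. For $R\ge1$ put
\[
\varphi=\frac{A\langle x\rangle}{1+\langle x\rangle/R},\qquad\langle x\rangle=(1+|x|^2)^{1/2}.
\]
This function is bounded, and each of its derivatives is bounded uniformly in $R$. Conjugation by $\re^\varphi$ replaces $p_j$ by $p_j+\ri\partial_j\varphi$. So $\re^\varphi\hat h_V\re^{-\varphi}-\hat h_V$ is a combination of words of length at most $2d-1$, whose coefficients are uniformly bounded together with their derivatives. Hence, for $f\in\cQ$,
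\[
\big|\fh(\re^\varphi f,\re^{-\varphi}f)-\fh[f]\big|\le C\|f\|_d\|f\|_{d-1},
\]
with $C$ independent of $R$. For $f=\re^\varphi\Psi$, the first term equals $E\|f\|^2$. Step 1 then gives $\|f\|_\cQ\le C\|f\|$. By \eqref{conf}, there are $C$ and $R_0$, independent of $R$, such that $\|f\|^2\le C\int_{|x|\le R_0}|f|^2$. Letting $R\to\infty$ shows that $\re^{A|x|}\Psi\in L^2$.

\emph{Step 3: smoothness.} The operator $\sH_{K,V}$ is the elliptic operator $h_{2d}(p_1,\dots,p_K)$ plus terms of lower order, whose coefficients are sums of exponentials. Suppose that $\re^{v\cdot x}\Psi\in H^k$ for all $v\in\BR^K$. The eigenvalue equation then gives $h_{2d}(p)(\re^{v\cdot x}\Psi)\in H^{k-2d+1}$, and so $\re^{v\cdot x}\Psi\in H^{k+1}$. Step 2 starts the induction at $k=0$. Hence $\Psi\in\cS$.
\end{proof}

\subsection{Separation of Variables}

Let $V$ be real. The eigenspaces of $\sH_{K,V}$ are finite-dimensional subspaces of $\cS$. The $\sR_k$ preserve them, and act on them as commuting Hermitian matrices. This gives an orthonormal basis of joint eigenfunctions in $\cS$, and hence essential self-adjointness.

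Let $\Psi$ be a joint eigenfunction with eigenvalues $r_k$, and let $F=\cW\Psi$. By Appendix~\ref{a:W}, $F$ is entire, symmetric and exponentially bounded on horizontal tubes. By \eqref{Rk}, $\sL_jF=r(y_j)F$. So in each variable $F$ is a tempered solution of \eqref{B} with $t=V-r$.

Fix $y'=(y_2,\dots,y_K)$ with distinct real entries. For large $|y_1|$, the density \eqref{mu} is at least a positive constant times $1+w_1^{K-1}$. By Fubini's theorem, $F(\cdot,y')$ satisfies \eqref{UK} at $\eta=0$ for almost every $y'$. Since $N-K$ is odd, it lies in the finite-dimensional space $U_K(t)$.

Choose a basis $\psi_i$ of this space and points $\xi_i$ with $\psi_i(\xi_l)=\delta_{il}$. The identity $F(y_1,y')=\sum_i\psi_i(y_1)F(\xi_i,y')$ holds for almost every real $y'$, hence for all complex $y'$. The same is true in each variable, so $F\in\Sym^KU_K(t)$.

Conversely, let $r$ be any complex polynomial of degree less than $K$, and let $\psi\in U_K(V-r)$. By \eqref{decay}, the product $\psi^{\otimes K}$ lies in $L^2_{\rm sym}(\mu)$. Let $r'\ne r$ be a joint eigenvalue and $\chi\in U_K(V-r')$. Since $r'$ is real, \eqref{decay} shows that $\chi^\#\in U_K(V-r')$. By Lemma~\ref{L2}(i), the coefficient vector of $r-r'$ lies in the kernel of $M_K[\psi\bar\chi]$. By \eqref{andr}, $\psi^{\otimes K}$ is then orthogonal to $\chi^{\otimes K}$.

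Thus $\psi^{\otimes K}$ is orthogonal to the transform of every basis vector whose eigenvalue differs from $r$. The basis is complete, so $\psi^{\otimes K}$ lies in the transform of the joint eigenspace of $r$. This proves Part I.

\subsection{Resonances for $N-K$ Even}\label{ss:res}

Let $0\ne\psi\in U_K(V-r)$, and write $M_k=M_k[|\psi|^2]$. Lemma~\ref{L2}(ii) is a linear system, with invertible matrix $M_K$, for the numbers $\Im r_k$. Cramer's rule gives
\[
\Im r_{K-1}=\tfrac12(2\pi)^{-N}|\alpha_a|^2\,(-1)^{K-1}\frac{\det M_{K-1}}{\det M_K}\ \ge\ 0,
\]
where $\det M_0=1$. Equality means $\alpha_a=0$. In that case all the $\Im r_k$ vanish, and $\psi\in U_{K+1}(V-r)$ by \eqref{pade}. This proves Part II. \qed

\subsection{Dependence on the Parameters}

\begin{lemma}\label{L4}
Let $N-K$ be odd and $V$ real.
\begin{enumerate}
\item[(i)] Let $V$ and $g>0$ depend affinely on a parameter $s$ in an open interval $I$. Through every joint eigenvalue at a point of $I$ there passes a real-analytic curve $r(s)$ of joint eigenvalues, defined on all of $I$.
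\item[(ii)] Suppose that $\dim U_K(V-r)=1$. For parameters near $(V,g)$ there is exactly one joint eigenvalue near $r$. It is simple and depends real-analytically on the parameters.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{L3}, $\sH_{K,V}$ is a holomorphic family of type (B) with compact resolvent \cite[Ch.~VII]{Kato}.

Suppose that $\Psi_1,\dots,\Psi_n\in\cS$ are orthonormal and depend analytically on the parameters as elements of $L^2$. Suppose also that their span is invariant under $\sR_k$ for a dense set of parameters. On that set, the matrix $M$ of $\sR_k$ satisfies
\[
\langle\sR_kf,\Psi_l\rangle=\sum_i\langle f,\Psi_i\rangle M_{il},\qquad f\in C_c^\infty .
\]
Near any value of the parameters we can choose $n$ test functions for which this system determines $M$. So $M$ extends analytically. By continuity the identity, and hence the invariance, holds for all parameters.

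For (ii), apply this to the spectral subspace of the eigenvalues of $\sH_{K,V}$ near $r_{K-1}$. We obtain commuting Hermitian matrices, analytic in the parameters. The joint eigenvalue $r$ is simple by Theorem~\ref{T2}, and the claim follows.

For (i), the Rellich--Kato theorem \cite[Thm.~VII.3.9, Rem.~VII.4.22]{Kato} gives a complete orthonormal system of eigenvectors of $\sH_{K,V}$, analytic on $I$, with analytic eigenvalues. Group together the finitely many eigenvectors that have the same eigenvalue function. Their span is a full eigenspace for all but countably many $s$. So the $\sR_k$ act on it by commuting Hermitian matrices which are analytic on $I$. Rellich's theorem, applied to these matrices one after another, diagonalizes them simultaneously and analytically.
\end{proof}

\section{Classification of Degeneracies}\label{s:deg}

For even $N$, Theorem~\ref{T2} with $K=1$ gives $\ker\sH_t=U_1(t)$. By Part II of Theorem~\ref{T1}, this space has dimension at most $N/2$. It has dimension at least $m$ if and only if $U_{2m-1}(t)\neq0$, and exactly $m$ if and only if $\dim U_{2m-1}(t)=1$. By Lemma~\ref{L4}(ii), $\cX_m$ is locally an analytic graph over the coefficients of degree at least $2m-1$. This proves Part I of Theorem~\ref{T3}. We prove Part III next, and then Part II.

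\subsection{Quantum Numbers of Toda Points}

In this subsection $N$ may have either parity. Let $t$ be a Toda point. It is real by Theorem~\ref{T2}. By \eqref{pade}, $U_{N-1}(t)$ is spanned by one real function
\begin{equation}\label{toda}
\psi=\frac{\alpha\psi_++\bar\alpha\psi_-}{P},\qquad\alpha\in\BC^\times .
\end{equation}

\begin{proposition}\label{P1}
All zeros of $t\psi$ are real and simple. Let $\tau_1<\dots<\tau_N$ be the roots of $t$, and let $\ell_j$ be the number of zeros of $\psi$ in $(\tau_j,\tau_{j+1})$. Then $t\mapsto\ell$ is a bijection from the set of Toda points onto $\BZ_{\ge0}^{N-1}$.
\end{proposition}

\begin{proof}
\emph{Step 1: for each $\epsilon>0$, only finitely many zeros of $\psi$ have $\eta\ge\epsilon$.} By \eqref{stir}, the term $\bar\alpha\psi_-$ dominates \eqref{toda} when $\epsilon\le\eta\le\epsilon+2$ and $|\xi|$ is large. So there is an $R$ such that
\[
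|\psi(y+\ri)|\ge|\psi(y)|>0\qquad\text{for }|\xi|\ge R,\quad \epsilon\le\eta\le\epsilon+1 .
\]
We may assume that $|t|\ge2g$ for $|\xi|\ge R$. Equation \eqref{B} then propagates these inequalities to all $\eta\ge\epsilon$.

For $|\xi|\le R$ and large $\eta$, the function $\psi_+$ has no zeros, and \eqref{wr} gives
\[
\frac{\psi}{\psi_+}(y+\ri)-\frac{\psi}{\psi_+}(y)=\frac{c_0\bar\alpha\,w}{\psi_+(y)\psi_+(y+\ri)} .
\]
By \eqref{asy}, $\psi_+(y+\ri)/\psi_+(y)\to0$ uniformly as $\eta\to\infty$. When these increments are summed along $y+\ri\BZ$, the last one therefore dominates. So $\psi\ne0$ for large $\eta$.

\emph{Step 2: the zeros are real and simple.} Iterating \eqref{B} gives $\log|\psi(y)|\le C|y|\log|y|$ for large $|y|$. So $\psi$ has a Hadamard product of genus at most one. Since $\psi$ is real, the exponential factors drop out of
\begin{equation}\label{had}
\left|\frac{\psi(y+\ri)}{\psi(y-\ri)}\right|=\prod_z\left|\frac{y+\ri-z}{y-\ri-z}\right| ,
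\end{equation}
where $z$ runs over the zeros of $\psi$. At any zero of $t\psi$, \eqref{B} gives $|\psi(y+\ri)|=|\psi(y-\ri)|$.

If $\psi$ had a non-real zero, Step 1 would give a zero $y$ with maximal imaginary part $\eta>0$. At that point $\psi(y+\ri)\neq0$. Every factor in \eqref{had} is at least one, and the factor with $z=\bar y$ is larger than one. This is a contradiction, so all zeros of $\psi$ are real. There are infinitely many of them by \eqref{ends}. Now \eqref{had} exceeds one in the whole upper half-plane, so the roots of $t$ are real too.

For real $y$ let $\theta(y)=\arg\psi(y-\ri)$. Then
\begin{equation}\label{theta}
\theta'(y)=\sum_z\frac1{1+(y-z)^2}>0,\qquad t(y)\psi(y)=-2g\,|\psi(y-\ri)|\cos\theta(y).
\end{equation}
Hence the zeros of $t\psi$ are simple, and $\theta(\tau_{j+1})-\theta(\tau_j)=\pi(\ell_j+1)$.

\emph{Step 3: continuation in $g$.} By Lemma~\ref{L4}, each Toda point continues uniquely to all $g>0$. The function \eqref{toda} can be chosen to vary continuously along this branch, so $\ell$ is constant by Step 2. It remains to show that each $\ell$ occurs on exactly one branch.

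Let $g\to0$ and put $L=\log(1/g)$. For real $y$ we have $|t(y+\ri)|\ge1$ and $|\psi(y)|\le|\psi(y+\ri)|$, since all zeros are real. By \eqref{B},
\[
\log(g^{-1}-1)\le\log\left|\frac{\psi(y+2\ri)}{\psi(y+\ri)}\right|=\frac12\sum_z\log\Big(1+\frac3{1+(y-z)^2}\Big)\le\frac32\,\theta'(y).
\]
Since $\sum_j\tau_j=0$, it follows that the numbers $Y_j=L\tau_j$ stay bounded along each branch.

\emph{Step 4: the limit $g\to0$.} Let $y=Y/L$, with $Y$ and the $Y_j$ in a bounded complex region. The formulas of Appendix~\ref{a:G} give, uniformly,
\[
\psi_\pm(y)=\re^{\pm\ri Y}\big(1+O(1/L)\big),\qquad\psi_\pm(y\pm\ri)=O(g).
\]
By \eqref{B}, $g[\psi_+,\psi_-]=-t\psi_+\psi_-+O(g^2)$. Hence
\[
-gL^N[\psi_+,\psi_-]\ \to\ T(Y)=\prod_j(Y-Y_j),\qquad\frac{\psi_+}{\psi_-}\ \to\ \re^{2\ri Y}.
\]
In particular, the $N$ zeros of the Wronskian near the $Y_j$ account for all the roots of $P$.

The Toda condition says that $\psi_+/\psi_-$ is congruent to a constant modulo the Wronskian. So, at any limit point of a branch, $T$ divides $\re^{2\ri Y}-c$ for some constant $c$. This means that the $Y_j$ are distinct and differ by multiples of $\pi$. Moreover, after normalization, \eqref{toda} converges locally uniformly to $\sin(Y-Y_1)/T(Y)$. Counting zeros gives
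\begin{equation}\label{free}
Y_{j+1}-Y_j=\pi(\ell_j+1),\qquad\sum_jY_j=0 .
\end{equation}

Conversely, fix $\ell$ and consider the point \eqref{free}. Near it, the Toda conditions are $N-1$ holomorphic equations on the hyperplane $\sum_jY_j=0$. They converge uniformly to the equations $\re^{2\ri Y_j}=\re^{2\ri Y_N}$, of which \eqref{free} is a nondegenerate solution. For small $g$ they therefore have exactly one nearby solution. Its labels are $\ell$, by the same count of zeros. This proves both existence and uniqueness.
\end{proof}

\subsection{Which Levels Are Degenerate}

Let $N$ be even and let $t$ be a Toda point. We show that $\sH_t$ has exactly $n$ negative eigenvalues, where $n$ is the number of zeros of $\psi$ in the region $t<0$. That region is the union of the intervals $(\tau_j,\tau_{j+1})$ with $j$ odd, so this gives \eqref{index}.

Let $f$ be holomorphic near the strip $|\eta|\le\frac12$ and decay exponentially in it. Put $f_\pm(y)=f(y\pm\frac\ri2)$. Then $f$ lies in the form domain of $\sH_t$, and in the norm of $L^2(\BR,\dd y)$,
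\[
\fh[f]=g\|f_+\|^2+g\|f_-\|^2+\int t|f|^2\,\dd y .
\]
Let $\rho(y)=\psi(y+\ri)/\psi(y)$. The function $\rho_-(y)=\rho(y-\frac\ri2)$ has modulus one on $\BR$. We claim that
\begin{equation}\label{gs}
\boxed{\ \fh[f]=g\,\|f_+-\rho_-f_-\|^2+\pi\sum_z\frac{t(z)}{\theta'(z)}\,|f(z)|^2\ }
\end{equation}
where $z$ runs over the zeros of $\psi$.

To prove this, note that $\rho+\rho^\#=-t/g$ by \eqref{B}. Hence
\begin{align*}
2\Re\int_\BR\rho_-f_-\overline{f_+}\,\dd y&=\int_{\BR-\ri/2}\rho ff^\#+\int_{\BR+\ri/2}\rho^\#ff^\#\\
&=\Big(\int_{\BR-\ri/2}-\int_{\BR+\ri/2}\Big)\rho ff^\#-\frac1g\int_\BR t|f|^2 .
\end{align*}
We close the contour along vertical segments through real points $\xi\to\pm\infty$ at which $\alpha e_+(\xi)$ is real. On these segments $|\psi(\xi+\ri\eta)|\ge|\psi(\xi)|\asymp|e_+(\xi)/P|$, so $\rho$ is polynomially bounded and their contribution tends to zero. By \eqref{theta}, the residue of $\rho$ at $z$ is $-\ri\,t(z)/(2g\theta'(z))$. Expanding the square in \eqref{gs} now gives the claim.

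Formula \eqref{gs} applies to finite sums of eigenfunctions of $\sH_t$, by \eqref{decay}. If such a sum vanishes at the $n$ zeros with $t(z)<0$, then $\fh[f]\ge0$. So there are at most $n$ negative eigenvalues.

For each of these $n$ zeros, put $f_z(y)=\psi(y)/(w(y)-w(z))$. This function is holomorphic for $|\eta|<1$. It is nonzero at $z$ and vanishes at all other zeros of $\psi$. Since $w$ is periodic, it satisfies $f_+=\rho_-f_-$. By \eqref{gs}, $\fh$ is negative definite on the $n$-dimensional span of the $f_z$. This proves Part III of Theorem~\ref{T3}.

\subsection{Merging Consecutive Levels}\label{ss:merge}

Let $\cX_m^n$ be the set of $t\in\cX_m$ for which $\sH_t$ has exactly $n$ negative eigenvalues. The eigenvalues are continuous in $t$, so $\cX_m^n$ is open and closed in $\cX_m$.

\paragraph{Every $\cX_m^n$ is non-empty.} For $m=N/2$ this follows from Part III. We argue by descending induction. Let $t_0\in\cX_{m+1}^n$. By \eqref{basis}, $\ker\sH_{t_0}$ has a basis $\psi_0,w\psi_0,\dots,w^m\psi_0$, where $\psi_0$ spans $U_{2m+1}(t_0)$ and can be taken real.

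Apply Lemma~\ref{L4}(i) with $K=2m-1$ and $V=t_0+sy^{2m}$. We obtain an analytic curve $t(s)=t_0+sy^{2m}-r(s)$ through $t_0$ along which $\dim\ker\sH_{t(s)}\ge m$. Of the $m+1$ analytic eigenvalue branches of $\sH_{t(s)}$ that vanish at $s=0$, at least $m$ therefore vanish identically.

The derivatives of these branches at $s=0$ are the eigenvalues of the compression of $\dot t=\partial_st(0)$ to $\ker\sH_{t_0}$. The matrix elements of this compression are
\begin{equation}\label{hank}
\int_\BR\dot t(y)\,w^{j+k}\psi_0(y)^2\,\dd y,\qquad0\le j,k\le m .
\end{equation}
They do not all vanish, because $\dot t$ has degree $2m$ and $M_{2m+1}[\psi_0^2]$ is invertible. So the remaining branch has non-zero derivative. It is positive for small $s$ of one sign, and for such $s$ we have $t(s)\in\cX_m^n$.

\paragraph{Continuation to a given potential.} If $m=N/2$, a Toda point proves Part II directly. Otherwise put $K=2m-1$. Let $\Pi:\cP_\BR\to\BR^{N-2m}$ be the projection that forgets the coefficients of degree less than $K$. By Part I, $\Pi(\cX_m^n)$ is open, and we have just seen that it is non-empty.

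The set $\bigcup_{m'>m}\Pi(\cX_{m'})$ is a countable union of submanifolds of codimension at least two. The cone over it with vertex $\Pi(V)$ thus has measure zero. Choose $t_1\in\cX_m^n$ with $\Pi(t_1)$ outside this cone.

Lemma~\ref{L4}(i), applied to the segment from $t_1$ to $V$, gives a curve $t(s)$, $0\le s\le1$, with
\[
t(0)=t_1,\qquad \Pi(t(1))=\Pi(V),\qquad U_K(t(s))\neq0 .
\]
By the choice of $t_1$, the curve stays in $\cX_m$ for $s<1$, and hence in $\cX_m^n$. So $E_n=\dots=E_{n+m-1}=0$ along it. By continuity the same holds at $t(1)=V-r$, where $\deg r\le2m-2$. This completes the proof of Theorem~\ref{T3}. \qed

\section{Proof of Corollary}\label{s:cor}

Let $Z=\{t\in\cP:U_1(t)\neq0\}$. By Theorem~\ref{T1} it is the zero set of an entire function, namely a minor of $\mathcal E$. Lemma~\ref{L3} and Part III of Theorem~\ref{T1} show that $\ker\sH_t=U_1(t)$ for complex $t$ as well. Write $t=V_v-E$, where $V_v$ has no constant term and $v\in\BC^{N-2}$ denotes its coefficients. The fiber of $Z$ over $v$ is the discrete spectrum of $\sH_{V_v}$.

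\paragraph{Each real level lies in one component.} Let $\Omega\subset\BR^{N-2}$ be the set of $v$ for which the spectrum is simple. By Theorem~\ref{T3}, its complement is a countable union of submanifolds of codimension at least two. So $\Omega$ is dense. It is also path connected, since any two of its points are joined within $\Omega$ by two segments with a generic common endpoint. By analytic perturbation theory, $Z$ is smooth along the graph $\Gamma_n$ of $E_n$ over $\Omega$. Hence $\Gamma_n$ lies in a single irreducible component $Z_n$, and meets no other.

\paragraph{Consecutive levels lie in the same component.} By Section~\ref{ss:merge} there is a point $t_0\in\cX_2^n$. Let $\psi_0,w\psi_0$ be a real basis of $\ker\sH_{t_0}$. For complex $t$ near $t_0$, reduce $\sH_t$ to this kernel by taking the Schur complement. This gives a holomorphic symmetric $2\times2$ matrix $\Phi(t)$, with $\Phi(t_0)=0$, such that locally $Z=\{\det\Phi=0\}$.

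The differential of $\Phi$ at $t_0$ is \eqref{hank} with $m=1$. It maps onto the symmetric matrices, because $M_3[\psi_0^2]$ is invertible. The germ of $Z$ at $t_0$ is thus isomorphic to the product of the cone $z_1z_2=z_3^2$ with $\BC^{N-4}$, which is irreducible. Both $\Gamma_n$ and $\Gamma_{n+1}$ accumulate at $t_0$. Hence $Z_n=Z_{n+1}$ for every $n$.

\paragraph{There is no other component.} We use the following theorem of Julia \cite{Jul}; see also \cite{Ere}. Let $f(z,E)$ be an entire function of two variables which has a zero, and which does not vanish identically in $E$ for any $z$. Then the set of $z$ for which $f(z,\cdot)$ has no zero contains no continuum.

Let $Z'$ be an irreducible component of $Z$. It is the zero set of an entire function $F(v,E)$. Take a point of $Z'$ with $v=v_0+\ri v_1$, where $v_0$ and $v_1$ are real. Julia's theorem, applied to $F(v_0+zv_1,E)$, gives a point of $Z'$ over a real $v$. By Hurwitz's theorem, $Z'$ has points over all nearby $v$, and in particular over a point of $\Omega$. So $Z'$ meets some $\Gamma_n$, and $Z'=Z_0$.

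Thus $Z$ is irreducible. The set of its smooth points at which the projection to $v$ is unramified is then connected. It contains every $\Gamma_n$, which gives the statement on analytic continuation. \qed

\section{Outlook}\label{s:out}

We have constructed the hierarchy proposed in \cite{BGR}, shown that its members with $N-K$ odd are complete spectral problems of integrable systems, and used them to classify the suppression of tunneling.

Some questions are not settled here. When $N-K$ is even, we obtain the quantization conditions, the half-plane that contains the resonances, and all real solutions. We do not construct a many-body operator for the non-real resonances, nor prove that they are complete. Our conditions are also stated in terms of monodromy data, and we make no claim about the convergence of their expansions in Young diagrams.

Finally, the definition \eqref{Rk} still makes sense when the monomials $y^k$ are replaced by exponentials, as for the mirror curves of the $Y^{N,0}$ geometries. It is natural to expect a similar hierarchy there. The missing ingredient is a replacement for Lemma~\ref{L3}, which relies on elliptic regularity.

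\appendix

\section{Conventions for Whittaker Functions}\label{a:W}

The Whittaker functions are given by Givental's recursion \cite{Giv,GKLO}. One sets $W_y(x)=\re^{\ri xy}$ for $K=1$, and
\[
W_y(x)=\int_{\BR^{K-1}}\exp\Big(\ri y_K\big(\textstyle\sum_jx_j-\sum_jz_j\big)-\sum_{j<K}(\re^{x_j-z_j}+\re^{z_j-x_{j+1}})\Big)W_{y_1,\dots,y_{K-1}}(z)\,\dd z .
\]
By induction, $W_y(x)$ is entire in $y$, and $|W_y(x)|\le C\re^{C|x|}$ when $\Im y$ is bounded. We use three published facts.
\begin{enumerate}
\item The function $W_y$ is symmetric in $y$, and $\mathsf A_K(\lambda)W_y=\prod_j(\lambda-y_j)W_y$ \cite{KL,GKLO}.
\item The map $f\mapsto\int W_{-y}(x)f(x)\,\dd x$ extends to a unitary map from $L^2(\BR^K)$ onto the symmetric functions that are square integrable for the Sklyanin measure. This measure is a positive multiple of $\prod_{j<l}(y_j-y_l)\sinh\pi(y_j-y_l)\,\dd^Ky$. See \cite[Ch.~15]{Wal} and \cite{Koz}.
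\item The dual equations \cite{KL,Bab} hold:
\[
\re^{x_K}W_y=\sum_j\prod_{l\ne j}\frac{-\ri}{y_j-y_l}\,T_j^-W_y,\qquad\re^{-x_1}W_y=\sum_j\prod_{l\ne j}\frac{\ri}{y_j-y_l}\,T_j^+W_y .
\]
They are exchanged by the symmetry $W_y(x_1,\dots,x_K)=W_{-y}(-x_K,\dots,-x_1)$.
\end{enumerate}
We define
\[
\cW f(y)=\re^{\frac\pi2(K-1)\sum_jy_j}\int_{\BR^K}W_{-y}(x)f(x)\,\dd x .
\]
The prefactor changes the Sklyanin measure into \eqref{mu}, and it removes the powers of $\ri$ from the dual equations. For $f\in\cS$, the function $\cW f$ is entire, symmetric and exponentially bounded on horizontal tubes. It satisfies
\[
\cW(\re^{x_K}f)=X_0^+\cW f,\qquad\cW(\re^{-x_1}f)=X_0^-\cW f,\qquad\cW(\hat hf)=h\,\cW f
\]
for every symmetric polynomial $h$.

\section{Gutzwiller's Solutions}\label{a:G}

We recall the solutions of \cite{Gutz,PG}. Let $t=\prod_k(y-\tau_k)$, so that $\sum_k\tau_k=0$. Define
\[
\mathcal K_\pm(y)=\sum_{k\ge0}\ \sum_{\substack{n_1\ge1\\ n_{j+1}\ge n_j+2}}\ \prod_{j=1}^k\frac{-g^2}{t(y\pm\ri n_j)\,t(y\pm\ri(n_j+1))},\qquad
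\psi_\pm(y)=\frac{\re^{-\pi(N/2+1)y}\,g^{\mp\ri y}\,\mathcal K_\pm(y)}{\prod_k\Gamma\big(1\mp\ri(y-\tau_k)\big)} .
\]
The series converges absolutely away from its poles, since
\[
|\mathcal K_\pm(y)-1|\le\exp\Big(\sum_{n\ge1}\frac{g^2}{|t(y\pm\ri n)\,t(y\pm\ri(n+1))|}\Big)-1 .
\]
Each factor $1/t(y\pm\ri n)$ occurs at most once in each term, and its poles are cancelled by the reciprocal Gamma functions. So $\psi_\pm$ is entire in $y$ and holomorphic in $t$ and $g$.

Separating the terms of $\mathcal K_\pm(y\mp\ri)$ with $n_1=1$ gives
\[
\mathcal K_\pm(y\mp\ri)=\mathcal K_\pm(y)-\frac{g^2}{t(y)\,t(y\pm\ri)}\,\mathcal K_\pm(y\pm\ri),
\]
which is equivalent to \eqref{B} for $\psi_\pm$. The bound above gives $\mathcal K_\pm=1+O(|y|^{1-2N})$ as $|y|\to\infty$ with $\pm\Im y\ge-A$. Together with Stirling's formula and $\sum_k\tau_k=0$, this proves \eqref{asy}.

In the notation of \cite{BGR}, $\psi_\pm=\re^{\pi(N/2-1)y}Q^\pm_{\tau}$. The Wronskian \eqref{wr} therefore vanishes at $y=-\ri\sigma_j$, and $\zeta_j$ is the value of $Q^+_\tau/Q^-_\tau$ there. This identifies $P$, $\zeta$ and $\mathcal E$ with the monodromy data used in that paper.

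\end{document}
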